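\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{$\Box$\par\medskip}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oP}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\se}{\subseteq}
\newcommand{\ha}{\aleph}
\newcommand{\go}{\omega}
\newcommand{\dmd}{\diamondsuit}

\begin{document}
\vspace*{.5in}
\centerline{\bf ON THE DUALS OF ABELIAN GROUPS}
\centerline{\bf OF CARDINALITY $\ha_1$}
\vspace{.4in}

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small {\bf Abstract.} It is proved that ZFC + GCH does not decide
whether every $\ha_1$-separable group of cardinality $\ha_1$ is a dual
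group. In one model of GCH all these groups are reflexive. Under $\dmd$,
the quotient $A^{**}/A$ of such a group can be any $\ha_1$-free group of
cardinality at most $\ha_1$, even if $A$ has a coherent system of
projections. Without $\ha_1$-separability no hypothesis is needed: in
ZFC every abelian group of cardinality at most $\ha_1$ is $A^{**}/A$ for
some $A$ of cardinality $\ha_1$, and there is a dual group of
cardinality $\ha_1$ which is not isomorphic to its double dual.}

\section{Introduction}

For an abelian group $A$ let $A^*={\rm Hom}(A,\Z)$. A group isomorphic
to some $A^*$ is a {\it dual group}, and $A$ is {\it reflexive} if the
natural map $\sigma\colon A\to A^{**}$ is an isomorphism. A group is
{\it separable} ({\it $\ha_1$-separable}) if each of its finite
(countable) subsets lies in a countable free direct summand. Dual groups
are separable, and countable separable groups are free and reflexive.
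So $\ha_1$ is the first cardinal at which one can ask which separable
groups are duals, and whether duals are reflexive.

Two sufficient conditions are known for an $\ha_1$-separable group $A$
of cardinality $\ha_1$ to be a dual. Huber \cite{H} proved that $A$ is
reflexive if ${\rm Ext}(A,\Z^{(\go)})=0$; under MA + $\neg$CH this
applies to every such $A$ (see \cite[XII.1]{EM}). In ZFC, $A$ is a dual
if $\Gamma(A)\neq1$ and $A$ has a coherent system of projections with
respect to a filtration \cite[XIV.3.1]{EM}. This criterion was a motive
for the study of coherent systems by Eklof, Mekler and Shelah
\cite{EMS2}, who record as open the problem of whether ZFC proves that
all these groups are duals.

Here we show that the assertion is independent of ZFC + GCH. The
consistency of a counterexample is the easier half. In fact, although
this is not observed there, the groups constructed in \cite{EMS2} are
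not duals. In Section 3 we determine under $\dmd$ exactly which groups
of cardinality at most $\ha_1$ occur as $A^{**}/A$. It follows that the
hypothesis $\Gamma(A)\ne1$ cannot be dropped from the criterion above.
It also follows that a coherent unbounded system of projections need not
yield one with respect to a filtration, which answers the last question
of \cite{EMS2}.

The other half needs a new reason for reflexivity, because CH implies
that ${\rm Ext}(A,\Z)\neq0$ whenever $\Gamma(A)=1$ \cite{DS}. In
Section 4 we obtain a model of GCH with the following structure theorem:
every $\ha_1$-separable group of cardinality $\ha_1$ is the group of
global sections of a sheaf of countable groups on the Cantor set. Any
$\ha_1$-separable group of this form is reflexive.

For separable groups the answers turn out not to depend on set theory.
Non-reflexive dual groups were constructed by Eda and Ohta \cite{EO} and
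by Eklof, Mekler and Shelah \cite{EMS1}, and the realization of a
prescribed group as $A^{**}/A$ was studied by Schlitt \cite{Sc}; see
also \cite[Ch.~XIV]{EM}. The earlier ZFC examples of non-reflexive duals
known to us have cardinality at least $2^{\ha_0}$. In Section 5 we prove
in ZFC that every group $H$ smaller than the first measurable cardinal
is $A^{**}/A$ for a group $A$ of cardinality $|H|+\ha_1$. Thus, whatever
the size of the continuum, and even under Martin's Axiom, there are a
separable group of cardinality $\ha_1$ which is not a dual and a dual
group of cardinality $\ha_1$ which is not isomorphic to its double dual.

\section{Preliminaries}

All groups are abelian, and ``summand'' means direct summand. We write
$A^{**}/A$ for the cokernel of $\sigma$. A group is {\it torsionless} if
$\sigma$ is injective, and {\it $\ha_1$-free} if its countable subgroups
are free. The following standard facts can be found in \cite{EM}.
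\begin{quote}
(F1) Torsionless groups are $\ha_1$-free. Pure subgroups of dual groups
are separable.

(F2) (Specker, \L o\'s) If there is no measurable cardinal $\le|I|$,
then $(\prod_{i\in I}G_i)^*=\bigoplus_{i\in I}G_i^*$. Hence
$(\bigoplus_{i\in I}G_i)^{**}=\bigoplus_{i\in I}G_i^{**}$.

(F3) $A^{***}=\sigma(A^*)\oplus(A^{**}/A)^*$. If $A$ is a summand of a
dual group, then $\sigma(A)$ is a summand of $A^{**}$, and so
$A^{**}/A$ is torsionless.
\end{quote}

Let $A$ be $\ha_1$-separable of cardinality $\ha_1$. As in \cite{EMS2},
a {\it filtration} is a continuous chain $\{A_\nu\colon\nu<\go_1\}$
from $0$ with union $A$ whose successor terms are countable summands.
Let $E$ be the set of limit $\nu$ for which $A_{\nu+1}/A_\nu$ is not
free. Its class $\tilde E$ modulo the closed unbounded filter is
$\Gamma(A)$. A family of projections of $A$ with countable images is
{\it coherent} if $\pi\pi'=\pi$ whenever $\pi,\pi'$ are members with
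$\pi(A)\se\pi'(A)$. It is {\it unbounded} if each countable subset of
$A$ lies in one of the images. A coherent system {\it with respect to
the filtration} has a projection onto $A_\nu$ for each $\nu\notin E$.

We compute double duals in two ways. The first is the usual passage from
a direct limit to an inverse limit.

\begin{lemma}\label{limit}
Let $A\se B$, and let $\cal U$ be a downward directed family of
subgroups of $B$ such that
\begin{quote}
{\rm(a)} $B/U$ is reflexive for every $U\in\cal U$;

{\rm(b)} the natural map $B\to\varprojlim B/U$ is an isomorphism;

{\rm(c)} $A+U=B$ for every $U\in\cal U$;

{\rm(d)} every $f\in A^*$ vanishes on $A\cap U$ for some $U\in\cal U$.
\end{quote}
Then $\sigma\colon A\to A^{**}$ extends to an isomorphism $B\cong A^{**}$.
\end{lemma}

\proof By (c), $A/(A\cap U)=B/U$, so (d) says that
$A^*=\varinjlim(B/U)^*$. Hence
$A^{**}=\varprojlim(B/U)^{**}=\varprojlim B/U=B$. By naturality,
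$\sigma$ corresponds to the inclusion of $A$ in $B$. \fin

The second uses the countable ring $\Lambda$ of continuous functions
$2^\go\to\Z$. Let $e_U\in\Lambda$ be the characteristic function of a
clopen set $U$, and let $[t]$ be the set of extensions of
$t\in2^{<\go}$. The {\it stalk} of a $\Lambda$-module $X$ at
$r\in2^\go$ is
$$X_r=X/\{x\colon e_Ux=0\mbox{ for some clopen }U\ni r\},$$
and $\supp X=\{r\colon X_r\ne0\}$. If $X'$ is a submodule, then
$\supp X=\supp X'\cup\supp(X/X')$. An element $x$ is {\it carried by}
$U$ if $e_Ux=x$, and a set is carried by $U$ if its elements are. The
module is {\it concentrated at} $r$ if $\lambda x=\lambda(r)x$ for all
$\lambda$ and $x$. A $\Lambda$-module is the same as the group of global
sections of a sheaf on $2^\go$, but we shall use only the language of
modules. For earlier uses of continuous functions and sheaves in
computing duals, see \cite{EO} and \cite{Sc}.

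\begin{lemma}\label{stalk}
Let $A$ be a $\Lambda$-module. Suppose that for every $r\in2^\go$ there
is a submodule $C_0$, contained in a countable free summand $C$ of the
group $A$, such that $r\notin\supp(A/C_0)$. Then $A$ is reflexive. In
particular, an $\ha_1$-separable group is reflexive if it is a
$\Lambda$-module with countable stalks.
\end{lemma}

\proof The ring $\Lambda$ acts on $A^{**}$, and $\sigma$ is
$\Lambda$-linear. Fix $\varphi\in A^{**}$. Given $r$, choose $C_0$ and
$C$, and put $X=A/C_0$ and $V_n=[r\rest n]\setminus[r\rest(n+1)]$. Since
$X_r=0$, we have $X=\bigoplus_ne_{V_n}X$. By (F2),
$X^{**}=\bigoplus_n(e_{V_n}X)^{**}$. So there is a clopen $U\ni r$ such
that $e_U\varphi$ has image $0$ in $X^{**}$, and hence in $(A/C)^{**}$.
As $C$ is a reflexive summand, $e_U\varphi\in\sigma(C)$. By compactness,
$2^\go$ is a finite disjoint union of clopen sets $U$ with
$e_U\varphi\in\sigma(A)$. Thus $\varphi\in\sigma(A)$.

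If $\sigma(a)=0$, then each $r$ has a clopen neighborhood $U$ with
$e_Ua\in C\cap\ker\sigma=0$, so $a=0$. For the last assertion, let $C_0$
be a countable submodule which maps onto $A_r$. \fin

\section{Construction of counterexamples using $\dmd$}

We first justify the remark made about \cite{EMS2}. The groups $A$ built
there, from $\dmd$ or by adding Cohen reals, have projections $t_\nu$
onto $A_\nu$ for all successor $\nu<\go_1$. Property (I) of that paper,
applied to projections of rank one, says that every $f\in A^*$ vanishes
on the common kernel of finitely many $t_\nu$. By clause (3) of the
construction, $(t_\nu)_{\nu\in W}$ maps $A$ onto
$\bigoplus_{\nu\in W}A_\nu$ for each finite $W$. So
$A^*=\bigoplus_\nu A_\nu^*$, which is reflexive, and (F3) gives
$(A^{**}/A)^*=0$. But $A^{**}/A\neq0$, since $A^{**}=\prod_\nu A_\nu$
has cardinality $2^{\ha_1}$. By (F3), $A$ is not a dual.

Those groups have no coherent unbounded system of projections. The next
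theorem gives counterexamples which have one.

\begin{theorem}\label{diamond}
Assume $\dmd(S)$, where $S\se\go_1$ is a stationary set of limit
ordinals. For a group $H$ of cardinality at most $\ha_1$ the following
are equivalent:
\begin{quote}
{\rm(1)} $H$ is $\ha_1$-free;

{\rm(2)} $H\cong A^{**}/A$ for some $\ha_1$-separable group $A$ of
cardinality $\ha_1$.
\end{quote}
Moreover, $A$ can be chosen so that $\Gamma(A)=\tilde S$ and $A$ has a
coherent unbounded system of projections. If $S$ consists of all limit
ordinals, this can be a coherent system with respect to a filtration.
\end{theorem}

\proof Assume (2), and identify $A$ with $\sigma(A)$. Given a countable
subgroup $X$ of $A^{**}$, write $A=C\oplus A'$ with $C$ countable and
$X\cap A\se C$. Then $A^{**}=C\oplus(A')^{**}$, so $X/(X\cap A)$ embeds
in $(A')^{**}$ and is free. This proves (1).

Now assume (1), and fix a prime $p$. Let $x_\alpha$ ($\alpha<\go_1$) be
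the unit vectors of $\Z^{\go_1}$. Let $L$ be the group they generate,
and write $L=L_\alpha\oplus L^\alpha$, where $L_\alpha$ is generated by
the $x_\beta$ with $\beta<\alpha$ and $L^\alpha$ by the others. Choose
$\theta\colon L\to H$ so that $\theta(x_\alpha)=0$ for odd $\alpha$ and
$\theta(L^\alpha)=H$ for all $\alpha$. Put $F=\ker\theta$. By
$\dmd(S)$ there are $f_\delta\in(F\cap L_\delta)^*$ such that each
$f\in F^*$ extends $f_\delta$ for stationarily many $\delta\in S$.

For $\delta\in S$ choose non-zero $z_{\delta,n}\in F\cap L_\delta$
($n\in\go$) whose supports are successive finite sets with supremum
$\delta$. If $f_\delta$ is non-zero on $F\cap L_\delta\cap L^\alpha$ for
all $\alpha<\delta$, we require in addition that the $p$-adic integer
\begin{equation}\label{padic}
\sum_np^nf_\delta(z_{\delta,n})
\end{equation}
is not in $\Z$. To arrange this, take elements with
$f_\delta(z_{\delta,n})\ne0$, and multiply them by powers of $p$ so that
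the terms of (\ref{padic}) have strictly increasing valuations.
Multiplying each by $1$ or $2$ then produces $2^{\ha_0}$ different sums
(cf.\ \cite[Lemma 2]{EMS2}). Define
$$y_{\delta,n}=\sum_{k\ge n}p^{k-n}z_{\delta,k}\in\Z^{\go_1},$$
so that $y_{\delta,n}=z_{\delta,n}+py_{\delta,n+1}$. Let $A$ be
generated by $F$ and all the $y_{\delta,n}$, and let $B=A+L$.

For all large $n$, a given element of $A$ has the form
\begin{equation}\label{form}
u+\sum_\delta c_\delta y_{\delta,n}\qquad(u\in F,\ c_\delta\in\Z),
\end{equation}
where the finite set of $\delta$ with $c_\delta\ne0$ does not depend on
$n$. Its support is finite only if all $c_\delta$ vanish. So
$A\cap L=F$, and $\theta$ extends to a map of $B$ onto $H$ with kernel
$A$.

Restriction to the coordinates below $\alpha$ is a projection
$\pi_\alpha$ of $B$. Let $B_\alpha$ be its image and $U_\alpha$ its
kernel. We verify the hypotheses of Lemma~\ref{limit} for the
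$U_\alpha$. The group $B_\alpha$ is generated by $L_\alpha$ and the
$y_{\delta,n}$ with $\delta\le\alpha$. So it is countable and free,
which gives (a). The inverse limit consists of those $b\in\Z^{\go_1}$
whose restrictions all lie in $B$. Every element of $B$ has support of
order type less than $\go^2$. So such a $b$ has countable support, which
gives (b). Clause (c) holds because $\theta(L^\alpha)=H$.

For (d), let $f\in A^*$. Suppose that $f$ is non-zero on every
$F\cap L^\alpha$. Then there is a $\delta\in S$ such that $f$ extends
$f_\delta$ and the additional requirement was imposed at $\delta$. But
(\ref{padic}) equals $f(y_{\delta,0})$, a contradiction. So $f$ vanishes
on some $F\cap L^\alpha$. If the element (\ref{form}) is in $U_\alpha$,
then $c_\delta=0$ for $\delta\le\alpha$, and for large $n$ all the
remaining terms lie in $U_\alpha$. Hence
$(A\cap U_\alpha)/(F\cap L^\alpha)$ is $p$-divisible, and $f$ vanishes
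on $A\cap U_\alpha$. We conclude that $A^{**}/A\cong B/A\cong H$.

It remains to define the projections of $A$. By (1), $\theta(B_\alpha)$
is free, so there is a homomorphism
$s_\alpha\colon\theta(B_\alpha)\to L^\alpha$ with $\theta s_\alpha=1$.
Put
$$\rho_\alpha=(1-s_\alpha\theta)\pi_\alpha\rest A.$$
This map takes $A$ into $A$, has countable image, and is the identity on
$A\cap B_\alpha$. For $\beta\le\alpha$ we have
$\pi_\beta\rho_\alpha=\pi_\beta\rest A$, and so
$\rho_\beta\rho_\alpha=\rho_\beta$. In particular, $A$ is
$\ha_1$-separable. Choose a continuous increasing sequence
$(\alpha_\nu)_{\nu<\go_1}$ such that $\rho_{\alpha_\nu}(A)$ is properly
contained in $A\cap B_{\alpha_{\nu+1}}$. The $\rho_{\alpha_\nu}$ form a
coherent unbounded system, and $A_{\nu+1}=\rho_{\alpha_\nu}(A)$ defines
a filtration.

Let $\nu$ be a limit and $\delta=\alpha_\nu$. Then
$A_\nu=A\cap\bigcup_{\alpha<\delta}B_\alpha$. If $\delta\notin S$, then
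$A_{\nu+1}/A_\nu$ embeds in $B/B_\delta\cong U_\delta$ and is free. If
$\delta\in S$, the coset of $y_{\delta,0}$ is non-zero and divisible by
all powers of $p$. So $\Gamma(A)=\tilde S$. If $S$ contains every limit
ordinal, then so does $E$, and the $\rho_{\alpha_\nu}$ together with $0$
form a coherent system with respect to the filtration. \fin

\begin{corollary}
Assume $\dmd$. There are $\ha_1$-separable groups $A$ and $A'$ of
cardinality $\ha_1$, neither of which is a summand of a dual group, such
that
\begin{quote}
{\rm(1)} $A$ has a coherent system of projections with respect to a
filtration;

{\rm(2)} $A'$ has a coherent unbounded system of projections, but none
with respect to a filtration.
\end{quote}
\end{corollary}

\proof Let $H$ be an $\ha_1$-free group of cardinality $\ha_1$ which is
not torsionless. (See \cite{Ed}, or take the group $\Z[d]$ of Section 5
with all $d_\xi=1$.) Apply the Theorem and (F3). For $A$, let $S$ be the
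set of all limit ordinals. For $A'$, take a co-stationary $S$ for which
$\dmd(S)$ holds. Then $\Gamma(A')\ne1$, so a coherent system with
respect to a filtration would make $A'$ a dual, by \cite[XIV.3.1]{EM}.
\fin

\section{A model of GCH without counterexamples}

\begin{theorem}\label{gch}
It is consistent with {\rm ZFC + GCH} that every $\ha_1$-separable group
of cardinality $\ha_1$ is a $\Lambda$-module with countable stalks, and
hence is reflexive.
\end{theorem}

We first recall the iteration theorem which will be used. A {\it model}
is a countable $M\prec H(\chi)$, for large regular $\chi$, which
contains the poset $\oP$ under discussion. A {\it tower} is a continuous
increasing chain $\langle M_i\colon i\le\alpha\rangle$ of models with
$\langle M_j\colon j\le i\rangle\in M_{i+1}$ for $i<\alpha$. The poset
is {\it $\alpha$-proper} if, for each such tower, every
$p\in\oP\cap M_0$ has an extension which is $(M_i,\oP)$-generic for all
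$i\le\alpha$.

Let ${\rm Gen}(M,p)$ be the set of filters on $\oP\cap M$ which contain
$p$ and meet every dense set belonging to $M$. The poset is {\it
complete for a simple $\ha_1$-completeness system} if there is a formula
$\psi$ with the following property. For each model $M$ and
$p\in\oP\cap M$, the sets
$${\cal G}_x=\{G\in{\rm Gen}(M,p)\colon
(M\cup{\cal P}(M),\in,M,\oP,p)\models\psi(x,G)\}\qquad(x\se M)$$
satisfy
\begin{quote}
(I) any countably many of the ${\cal G}_x$ have a common member;

(II) for some $x$, every $G\in{\cal G}_x$ has a lower bound in $\oP$.
\end{quote}
Shelah proved that a countable support iteration adds no reals if each
iterand is complete in this sense and is $\alpha$-proper for all
$\alpha<\go_1$ (\cite[V.7.1]{S2}; see also \cite[\S5]{A}).

Now let $A$ be an $\ha_1$-separable group with underlying set $\go_1$.
A condition in $\oP_A$ is a $\Lambda$-module $p$ with countable support
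whose underlying group $C_p$ is a countable summand of $A$. We put
$q\le p$ ($q$ extends $p$) if $p$ is a submodule of $q$ and
$$\supp p\cap\supp(q/p)=\emptyset.$$
Under CH this poset has cardinality $\ha_1$. Call a finite set $W\se A$
{\it transverse to $p$} if some projection of $A$ onto $C_p$ kills $W$.
\begin{quote}
$(*)$ Let $W$ be transverse to $p$, let $U\ne\emptyset$ be clopen, and
let $C\supseteq C_p\cup W$ be a countable summand of $A$. Then there is
$q\le p$ with $C_q=C$ in which $W$ is carried by $U$.
\end{quote}
Indeed, write $C=C_p\oplus Y$ with $W\se Y$, and concentrate $Y$ at a
point of $U\setminus\supp p$.

\medskip
\noindent{\sc Proof of Theorem \ref{gch}. } Lemmas \ref{proper} and
\ref{complete} below show that Shelah's theorem applies to the posets
$\oP_A$. Granting them, start with GCH and iterate these posets $\go_2$
times with countable support. No reals are added. The iteration is
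proper and $\ha_2$-c.c., and its proper initial segments have dense
subsets of cardinality at most $\ha_1$ \cite[III.4.1]{S2}. So cardinals
and GCH are preserved.

An $\ha_1$-separable group $A$ on $\go_1$ in the final model appears at
an intermediate stage, together with $\ha_1$ projections which witness
its $\ha_1$-separability. By the usual bookkeeping, $\oP_A$ is used at
some later stage. Let $G$ be its generic filter. By $(*)$, the union of
$G$ is a $\Lambda$-module structure on all of $A$. If $r\in\supp p$ for
some $p\in G$, then $r\notin\supp(A/p)$, so $A_r=p_r$ is countable.
Otherwise $A_r=0$. Lemma~\ref{stalk} shows that $A$ is reflexive. \fin

Fix $A$ for the rest of the section, and write $\oP=\oP_A$ and
$A_M=A\cap M$. The difficulty is that $A_M$ need not be a summand, so a
module structure on $A_M$ need not extend any further. We shall meet
dense sets while keeping finitely many promises about elements outside
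$M$, in the manner of Shelah's uniformization forcing \cite{S1}.

Call $D\se\oP$ {\it rich below $p$} if every countable subset of $A$
lies in a countable pure subgroup $Z\supseteq C_p$ of $A$ with the
following property: for each finite $W\se Z$ transverse to $p$ and each
clopen $U\ne\emptyset$, there is $q\le p$ in $D$ such that
$W\se C_q\se Z$ and $W$ is carried by $U$ in $q$. A dense set is rich
below every condition. For by $(*)$ each pair $(W,U)$ has a suitable
$q\in D$, and $Z$ is obtained by closing off in $\go$ steps.

An {\it $M$-extension} is a countable free group $B\supseteq A_M$ such
that every countable summand of $A$ which belongs to $M$ is a summand of
$B$. Any countable group between $A_M$ and $A$ is an example, but we do
not require that $B\se A$.

\begin{lemma}\label{step}
Let $B$ be an $M$-extension, and let $p,D\in M$ with $D$ rich below $p$.
Suppose that $B=C_p\oplus Y$, that $X\se Y$ is finite, and that
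$U\ne\emptyset$ is clopen. Then there are $q\le p$ in $D\cap M$ and a
decomposition $B=C_q\oplus Y'$ such that $X\cap A_M\se C_q$ and the
$C_q$-component of every $x\in X$ is carried by $U$.
\end{lemma}

\proof The group $\langle X\rangle\cap A_M$ is finitely generated, so it
belongs to $M$. Choose $Z\in M$ containing it as in the definition of
richness. Let $Z'$ be the pure closure of $Z+\langle X\rangle$ in $B$.
Then $Z'\cap A_M=Z$. Indeed, suppose that $a\in A_M$ and $na=z+x$, where
$n\ne0$, $z\in Z$ and $x\in\langle X\rangle$. Then
$x\in\langle X\rangle\cap A_M\se Z$, and so $a\in Z$ by purity.

Take a countable summand $C\in M$ of $A$ containing $Z$. Then $Z'/Z$ has
finite rank and embeds in the free group $B/C$, so it is finitely
generated and free. Since $C_p\se Z$, the group $Z'\cap Y$ maps onto
$Z'/Z$. Hence $Z'=Z\oplus T$ with $T\se Y$ finitely generated. Write
each $x\in X$ as $w_x+t_x$ accordingly. Then $w_x\in Z\cap Y$, and
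$w_x=x$ if $x\in A_M$.

The set $W=\{w_x\colon x\in X\}$ is transverse to $p$: project $A$ onto
$C$, and then project along $Y$. Since $W\in M$, there is $q\le p$ in
$D\cap M$ such that $W\se C_q\se Z$ and $W$ is carried by $U$. Now $C_q$
is a summand of $B$, hence of $Z$. So $C_q\oplus T$ is a summand of
$Z'$, and is pure in $B$. Its image in the free group $B/C_q$ is pure
and finitely generated, hence a summand. Thus $B=C_q\oplus Y'$ for some
$Y'\supseteq T$, and the $C_q$-component of $x$ is $w_x$. \fin

\begin{lemma}\label{fusion}
Let $M^0\se M^1\se\cdots$ be models, not necessarily distinct, with
union $M$. Let $D_n\in M^{n+1}$ be rich below every member of
$\oP\cap M^n$. Suppose that $p_0\in\oP\cap M^0$, that
$B=C_{p_0}\oplus Y_0$ is an $M$-extension, that $X\se Y_0$ is finite,
and that $U\ne\emptyset$ is clopen. Then there are conditions
$p_{n+1}\le p_n$ with $p_{n+1}\in D_n\cap M^{n+1}$, and a
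$\Lambda$-module structure on $B$, such that
\begin{quote}
{\rm(1)} the $p_n$ are submodules of $B$, and their union is $A_M$;

{\rm(2)} $B/A_M$ is concentrated at a point $r\notin M$;

{\rm(3)} $X$ is carried by $U$.
\end{quote}
\end{lemma}

\proof Choose $r\in U\setminus M$, and choose $k$ so that $e_U$ depends
only on the first $k$ coordinates. Let $\Lambda_n$ consist of the
functions which depend only on the first $k+n$ coordinates, and put
$U_n=[r\rest(k+n)]$. Write $B$ as an increasing union of finite sets
$F_n$, with $F_0=X$.

Suppose that $p_n$ and a decomposition $B=C_{p_n}\oplus Y_n$ are given.
Let $\cdot_n$ be the module structure on $B$ which extends $p_n$ and
concentrates $Y_n$ at $r$. Let $X_n$ be the set of $Y_n$-components of
members of $F_n$. Apply Lemma~\ref{step}, for $M^{n+1}$, to $D_n$, $X_n$
and $U_n$. This gives $p_{n+1}$ and $Y_{n+1}$.

In the structure $\cdot_{n+1}$, both components of any $x\in X_n$ are
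carried by $U_n$. So $\lambda\cdot_{n+1}x=\lambda(r)x=\lambda\cdot_nx$
for $\lambda\in\Lambda_n$. The two structures also agree on $C_{p_n}$,
and therefore
$$\lambda\cdot_{n+1}b=\lambda\cdot_nb\qquad
(\lambda\in\Lambda_n,\ b\in F_n).$$
Define $\lambda b$ to be the eventual value of $\lambda\cdot_nb$. Each
instance of a module axiom involves only finitely many products, so this
is a module structure. It extends each $p_n$, and it satisfies (3)
because $e_U\cdot_0x=x$ for $x\in X$.

If $a\in F_n\cap A_{M^{n+1}}$, then the $Y_n$-component of $a$ is in
$X_n\cap A_{M^{n+1}}$, and so $a\in C_{p_{n+1}}$. This gives (1).
Finally, $\lambda\cdot_nb-\lambda(r)b\in C_{p_n}$ for all $n$, which
gives (2). \fin

The following observation supplies lower bounds.
\begin{quote}
$(**)$ Let $G\se\oP\cap M$ be directed, and suppose that the module
$\bigcup G$ has underlying group $A_M$. Suppose that it extends to a
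module $q$ on a countable summand of $A$, with $q/A_M$ concentrated at
some $r\notin M$. Then $q$ is a condition below every member of $G$.
\end{quote}
Indeed, for $p\in G$ the set $\supp(q/p)$ is contained in the union of
$\{r\}$ and the sets $\supp(p'/p)$, for $p'\le p$ in $G$. This union is
countable. It misses $\supp p$, because the countable set $\supp p$
belongs to $M$ and hence is a subset of $M$.

\begin{lemma}\label{proper}
$\oP$ is $\alpha$-proper for every $\alpha<\go_1$.
\end{lemma}

\proof We prove by induction on $\alpha$ that, for any tower
$\langle M_i\colon i\le\alpha\rangle$, the set of conditions generic for
all its models is rich below every $p\in\oP\cap M_0$. In fact any
countable summand $B\supseteq A_{M_\alpha}$ of $A$ will serve as $Z$.

Let $W\se B$ be transverse to $p$, and let $U$ be given. Write
$B=C_p\oplus Y_0$ with $W\se Y_0$. We apply Lemma~\ref{fusion} with
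$p_0=p$, $X=W$, $M^0=M_0$ and $M=M_\alpha$. There are three cases.

If $\alpha=0$, let every $M^n$ be $M_0$, and let the $D_n$ list the
dense sets in $M_0$.

If $\alpha=\beta+1$, let $M^n=M_\alpha$ for $n\ge1$. Let $D_0$ be the
set of conditions generic for all $M_i$ with $i\le\beta$, and let
$D_1,D_2,\ldots$ list the dense sets in $M_\alpha$.

If $\alpha$ is a limit, choose $\alpha_0<\alpha_1<\cdots$ cofinal in
$\alpha$, and put $\alpha_{-1}=-1$. Let $M^{n+1}=M_{\alpha_n+1}$, and
let $D_n$ be the set of conditions generic for all $M_i$ with
$\alpha_{n-1}<i\le\alpha_n$.

In each case $D_n\in M^{n+1}$, and the required richness follows from
density or from the inductive hypothesis. By $(**)$, the resulting
module on $B$ is a condition below all the $p_n$. So it is generic for
every $M_i$; in the limit case, genericity for $M_\alpha$ follows by
continuity. In this condition $W$ is carried by $U$. \fin

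\begin{lemma}\label{complete}
$\oP$ is complete for a simple $\ha_1$-completeness system.
\end{lemma}

\proof Fix a model $M$ and $p\in\oP\cap M$. Let $\Pi$ be the set of
projections of $A$ with countable image which belong to $M$. Define
$$L=\prod_{\pi\in\Pi}\pi(A),\qquad j\colon A\to L,\quad
j(a)=(\pi(a))_{\pi\in\Pi}.$$
The map $j$ is injective on $A_M$, and we identify $A_M$ with its image.
For $\pi\in\Pi$, evaluation at the coordinate $\pi$ is then a projection
of $L$ onto $\pi(A)\se A_M$. Also $L$ is $\ha_1$-free, by (F1). So {\it
every} countable group between $A_M$ and $L$ is an $M$-extension.

A sequence $(u_n)$ in $L$ is coded by the subset
$\{(n,\pi,u_n(\pi))\colon n\in\go,\ \pi\in\Pi\}$ of $M$. If $x\se M$
codes a sequence, let $B_x$ be generated by $A_M$ and its terms.
Otherwise let $B_x=A_M$. For $G\in{\rm Gen}(M,p)$, the module
$\bigcup G$ has underlying group $A_M$, by $(*)$. Put $G\in{\cal G}_x$
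if this module extends to a module on $B_x$ such that $B_x/A_M$ is
concentrated at a point outside $M$.

This definition has the required form. The group $A$ is definable from
$\oP$, so $A_M$ and $\Pi$ are definable over $M$. Elements of $L$,
points of $2^\go$ and module structures on $B_x$ are all coded by
subsets of $M$.

To prove (I), let $x_m$ ($m\in\go$) be given, and put $B=\sum_mB_{x_m}$.
Apply Lemma~\ref{fusion} to $B$, with $p_0=p$, with all $M^n=M$, and
with the $D_n$ listing the dense sets in $M$. The $p_n$ generate a
filter $G\in{\rm Gen}(M,p)$. Since $B/A_M$ is concentrated at a point,
every group between $A_M$ and $B$ is a submodule. So
$G\in{\cal G}_{x_m}$ for all $m$.

To prove (II), take a countable summand $C\supseteq A_M$ of $A$, and let
$x$ code an enumeration of $j(C)$. Suppose that $G\in{\cal G}_x$, as
witnessed by a module on $j(C)$ and a point $r$. Concentrate $C/A_M$ at
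$r$. The map $c\mapsto(j(c),c+A_M)$ is a group isomorphism from $C$ onto
the pullback of
$$j(C)\longrightarrow j(C)/A_M\longleftarrow C/A_M.$$
Both arrows are $\Lambda$-linear. So $C$ becomes a module which extends
$\bigcup G$, with $C/A_M$ concentrated at $r$. By $(**)$, $G$ has a
lower bound. \fin

This completes the proof of Theorem~\ref{gch}. Since $\dmd$ and GCH hold
in the constructible universe, Section 3 now gives:

\begin{corollary}
The statement that every $\ha_1$-separable group of cardinality $\ha_1$
is a dual group is independent of {\rm ZFC + GCH}. So is the statement
that every such group is reflexive. \fin
\end{corollary}

The module structure also gives direct decompositions. Results of this
kind were derived from MA + $\neg$CH in \cite{E}.

\begin{corollary}
It is consistent with {\rm ZFC + GCH} that every non-free
$\ha_1$-separable group of cardinality $\ha_1$ is the direct sum of two
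non-free groups.
\end{corollary}

\proof Let $A$ be a counterexample in the model of Theorem~\ref{gch}.
Choose $r$, one digit at a time, so that every $e_{[r\rest n]}A$ is
non-free. Let $C_0$ and $V_n$ be as in the proof of Lemma~\ref{stalk}.
Each $e_{V_n}A$ is free, since it has a non-free complement. So
$A/C_0=\bigoplus_ne_{V_n}A/e_{V_n}C_0$ is the direct sum of a countable
group and a free group. Hence $A$ is free, a contradiction. \fin

\section{Counterexamples in ZFC}

\begin{theorem}\label{zfc}
Let $H$ be a group such that there is no measurable cardinal $\le|H|$,
and let $p$ be a prime. Then there is a torsionless group $A$ such that
$$A^{**}/A\cong H,\qquad |A|=|A^{**}|=|H|+\ha_1,$$
and $A^{**}\otimes\Z[1/p]$ is a free $\Z[1/p]$-module. If $H$ is
torsion-free, then $A$ is separable.
\end{theorem}

We cannot now enumerate or predict the homomorphisms to be killed.
Instead we use a pigeonhole argument on $\ha_1$ branches of a countable
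tree. Arguments of this kind give $\ha_1$-free groups of cardinality
$\ha_1$ with trivial dual (see \cite{Ed} and \cite{GS}). Here the
argument is used twice, and the branches are chosen so that enough
homomorphisms survive.

Fix distinct $\eta_\xi\in2^\go$ ($\xi<\go_1$) such that each set
$\{\eta_\xi\colon\xi<\gamma\}$, for $\gamma<\go_1$, is a relative
$G_\delta$ in $\{\eta_\xi\colon\xi<\go_1\}$. The classical way to do
this is to embed $\go^\go$ in $2^\go$ and take a sequence $(g_\xi)$ in
$\go^\go$ which is strictly increasing under eventual domination. Then
$\xi<\gamma$ if and only if $g_\xi(n)<g_\gamma(n)$ for infinitely many
$n$.

For $i=0,1$, let $N_i$ have generators $x_t$ ($t\in2^{<\go}$,
$|t|\ge i$) and $y_{\xi,n}$ ($\xi<\go_1$, $n\in\go$), and relations
$$p^{n+1}y_{\xi,n+1}=y_{\xi,n}-x_{\eta_\xi\rest(n+i)}.$$
Clearly $N_i\otimes\Z[1/p]$ is free on the $x_t$ and the $y_{\xi,0}$.
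In $N_1$ put $w_t=x_{t1}-x_{t0}$ for $t\in2^{<\go}$. These elements are
a basis of a free subgroup $W$, and $N_1/W\cong N_0$.

Given a sequence $d=(d_\xi)_{\xi<\go_1}$ in a group $G$, form $G[d]$ by
adjoining to $G$ new generators $x_t$ and $y_{\xi,n}$, subject to
\begin{equation}\label{twist}
p^{n+1}y_{\xi,n+1}=y_{\xi,n}-x_{\eta_\xi\rest n}-\eta_\xi(n)d_\xi.
\end{equation}
The defining relations of $N_0$ are linearly independent, so $G$ embeds
in $G[d]$, with quotient $N_0$.

\begin{lemma}\label{tree}
{\rm(1)} $N_0$ and $N_1$ are reflexive.

{\rm(2)} If $f\in N_1^*$ has the same value at all the $w_t$, then
$f(W)=0$.

{\rm(3)} Let $f$ be a homomorphism to $\Z$ from a subgroup of $G[d]$
containing all the $d_\xi$, $x_t$ and $y_{\xi,n}$. Then $f(d_\xi)=0$ for
all but countably many $\xi$.

{\rm(4)} If $d_\xi=0$ for all but countably many $\xi$, then $G$ is a
summand of $G[d]$.
\end{lemma}

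We postpone the proof of the Lemma and first derive the Theorem.

\medskip
\noindent{\sc Proof of Theorem \ref{zfc}. } For $h\in H$ let $W^h$ be a
copy of $W$, with basis $(w^h_t)$. For $\xi<\go_1$ let $N^{h,\xi}$ be a
copy of $N_1$. Put
$$P=\bigoplus_{h\in H}W^h,\qquad
G=P\oplus\bigoplus_{h\in H,\ \xi<\go_1}N^{h,\xi}.$$
Let $j_\xi\colon P\to G$ map each $W^h$ identically onto the copy of $W$
in $N^{h,\xi}$. Define $\theta\colon G\to H$ by $\theta(w^h_t)=h$ and
$\theta(N^{h,\xi})=0$, and let $K=P\cap\ker\theta$. For $k\in K$ put
$$d^k_\xi=j_\xi(k)-k\qquad(\xi<\go_1).$$
Let $B$ be the sum of the groups $G[d^k]$, $k\in K$, amalgamated over
$G$. Then $B/G$ is a direct sum of copies of $N_0$, and so
$B\otimes\Z[1/p]$ is free. Since $\theta(d^k_\xi)=0$, we can extend
$\theta$ to $B$ by sending all the new generators to $0$. Let $A$ be its
kernel. Both $A$ and $B$ have cardinality $|H|+\ha_1$, and $B/A\cong H$.

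For each function $\gamma\colon H\to\go_1$ let
$$U_\gamma=\bigoplus_{h\in H}\ \bigoplus_{\xi\ge\gamma(h)}(j_\xi-1)W^h.$$
These groups form a downward directed family. We verify the hypotheses
of Lemma~\ref{limit}.

(a) The group $G/U_\gamma$ is the direct sum of the $N^{h,\xi}$ with
$\xi<\gamma(h)$ and, for each $h$, a sum of $\ha_1$ copies of $N_1$
amalgamated over $W$. Such an amalgam retracts onto one of the copies,
by identifying them all. Its quotient by that copy is a direct sum of
copies of $N_1/W\cong N_0$. Next, for each $k\in K$ we have
$d^k_\xi\in U_\gamma$ for all large $\xi$, since $k$ involves only
finitely many $h$. By Lemma~\ref{tree}(4), $G/U_\gamma$ is a summand of
$B/U_\gamma$. So $B/U_\gamma$ is a direct sum of copies of $N_0$ and
$N_1$. It is reflexive by Lemma~\ref{tree}(1) and (F2).

(b) Let $U_0$ correspond to the zero function. It contains every
$U_\gamma$, so it suffices to show that $U_0=\varprojlim U_0/U_\gamma$.
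This limit consists of the elements of $\prod_{h,\xi}(j_\xi-1)W^h$ whose
support has finite intersection with each set
$\{(h,\xi)\colon\xi<\gamma(h)\}$. Every countable subset of
$H\times\go_1$ lies in one of these sets, so such a support is finite.

(c) We have $\theta(U_\gamma)=H$, since $\theta((j_\xi-1)w^h_t)=-h$.

(d) Let $f\in A^*$. By Lemma~\ref{tree}(3), for each $k\in K$,
\begin{equation}\label{conv}
f(j_\xi k)=f(k)\quad\mbox{for all sufficiently large }\xi.
\end{equation}
For $h\in H$ choose $\gamma(h)$ so that this equation holds for all
$\xi\ge\gamma(h)$ and all of the countably many elements
$k=w^h_t-w^h_\emptyset$. Let $\xi,\zeta\ge\gamma(h)$, and regard the
restrictions of $f$ to $N^{h,\xi}$ and $N^{h,\zeta}$ as members of
$N_1^*$. Their difference has the same value at all the $w_t$, so it
vanishes on $W$, by Lemma~\ref{tree}(2). Hence there is $g\in P^*$ such
that
$$g(w)=f(j_\xi w)\qquad(w\in W^h,\ \xi\ge\gamma(h)).$$
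By (\ref{conv}), $g$ agrees with $f$ on $K$. An element of $U_\gamma$ is
a finite sum $u=\sum_l(j_{\xi_l}-1)v_l$, with $v_l\in W^{h_l}$ and
$\xi_l\ge\gamma(h_l)$. If $u\in A$, then $\sum_lv_l\in K$, and so
$$f(u)=\sum_lg(v_l)-f\Bigl(\sum_lv_l\Bigr)=0.$$

By Lemma~\ref{limit}, $\sigma$ extends to an isomorphism
$B\cong A^{**}$. If $H$ is torsion-free, then $A$ is pure in the dual
group $B$, and so is separable. \fin

\noindent{\sc Proof of Lemma \ref{tree}. } (1) Let $T$ be the set of
nodes of length at least $i$. Map $N_i$ into $\Z^T$ by sending $x_t$ to
the unit vector at $t$, and $y_{\xi,n}$ to
$$\sum_{k\ge n}p^{(n+1)+\cdots+k}\,x_{\eta_\xi\rest(k+i)}.$$
(For $k=n$ the exponent is $0$.) Each element of $N_i$ is a combination
of some $x_t$ and some $y_{\xi,n}$ with a single $n$, and the images of
these are independent. So we may regard $N_i$ as a subgroup of $\Z^T$.

Let $\lambda\in\Lambda$ act on $\Z^T$ by multiplying the coordinate $t$
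by $\lambda(t000\ldots)$. For large $n$ we have
$\lambda y_{\xi,n}=\lambda(\eta_\xi)y_{\xi,n}$, so $N_i$ is a submodule.
Given $r\in2^\go$, restriction to the nodes on the branch $r$ maps $N_i$
into itself. Its image $C$ is a countable free summand and a submodule.
Modulo $C$, the group $N_i$ is generated by the $x_t$ with
$t\not\subset r$ and the $y_{\xi,n}$ with
$\eta_\xi\rest n\not\subset r$. Each of these is carried by a clopen set
which omits $r$. So $r\notin\supp(N_i/C)$, and Lemma~\ref{stalk}
applies.

(2) Suppose that $f(w_t)=c\ne0$ for all $t$. Uncountably many $\xi$ give
the same value $f(y_{\xi,0})$. Among them there are $\xi$ and $\zeta$
whose branches first differ at a place $n$ with $p^{n+1}>|c|$. By the
relations, $f(y_{\xi,k})=f(y_{\zeta,k})$ for $k\le n$. Subtracting the
two relations with index $n$ shows that $p^{n+1}$ divides
$f(w_{\eta_\xi\rest n})=c$, a contradiction.

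(3) Otherwise uncountably many $\xi$ give the same value $f(y_{\xi,0})$
and the same non-zero value $c=f(d_\xi)$. Choose $\xi$, $\zeta$ and $n$
as in (2). The same computation, using (\ref{twist}), shows that
$p^{n+1}$ divides $c$.

(4) Choose an infinite $\gamma<\go_1$ such that $d_\xi=0$ for
$\xi\ge\gamma$, and list $\gamma$ as $\xi_0,\xi_1,\ldots$ without
repetition. Take open sets $O_0\supseteq O_1\supseteq\cdots$ such that
$\eta_\xi\in\bigcap_kO_k$ if and only if $\xi<\gamma$. Choose $n_k$ so
that $[\eta_{\xi_k}\rest n_k]$ lies in $O_k$ and contains no
$\eta_{\xi_l}$ with $l<k$. The sets
$T_k=\{\eta_{\xi_k}\rest n\colon n\ge n_k\}$ are pairwise disjoint. If
$\xi\ge\gamma$, then the branch $\eta_\xi$ meets only finitely many
$T_k$, and it meets each in a finite set.

Let $\rho$ be the identity on $G$. Put
$\rho(x_t)=-\eta_{\xi_k}(|t|)d_{\xi_k}$ for $t\in T_k$, and
$\rho(x_t)=0$ for all other $t$. For each $\xi$ there is $m_\xi$ such
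that
$$\rho(x_{\eta_\xi\rest n})+\eta_\xi(n)d_\xi=0\qquad(n\ge m_\xi).$$
Put $\rho(y_{\xi,n})=0$ for $n\ge m_\xi$, and use (\ref{twist}) to
define the earlier values by downward recursion. Then $\rho$ is a
projection of $G[d]$ onto $G$. \fin

\begin{corollary}\label{examples}
There are groups of cardinality $\ha_1$ of each of the following kinds:
\begin{quote}
{\rm(1)} a separable group which is not a summand of a dual group;

{\rm(2)} a dual group $B$ with $B^{**}/B\cong\Z$;

{\rm(3)} a dual group $B$ which is not isomorphic to $B^{**}$.
\end{quote}
\end{corollary}

\proof For (1), take $H=\Q$ in Theorem~\ref{zfc} and use (F3). For the
other parts let $B=A^{**}$. Two applications of (F3) give
$A^{***}/A^*\cong H^*$ and $B^{**}\cong\sigma(B)\oplus H^{**}$. Taking
$H=\Z$ gives (2).

For (3), let $H$ be the group $N_0$ formed with a prime $\ell\ne p$. It
is reflexive, so it embeds in $B^{**}$. The uncountable module
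$H\otimes\Z[1/p]$ is not free, because its quotient by the countable
submodule generated by the $x_t$ is $\ell$-divisible. But
$B\otimes\Z[1/p]$ is free, and so are all its submodules. Hence $B^{**}$
does not even embed in $B$. \fin

These examples cannot be found inside $\Z^\go$ in ZFC. Recall that MA
implies that the pseudo-intersection number $\mathfrak p$ is
$2^{\ha_0}$.

\begin{proposition}\label{pseudo}
Every separable subgroup $A$ of $\Z^\go$ with $|A|<\mathfrak p$ is
reflexive.
\end{proposition}

\proof Let $\varphi\in A^{**}$, and let $D$ be a countable subgroup of
$A^*$ containing the coordinate maps. For finite $F\se A$ put
$$X_F=\{f\in D\colon f(F)=0,\ \varphi(f)\ne0\}.$$
Suppose that all these sets are non-empty. They are downward directed
and have empty intersection, so they are infinite. Hence they have an
infinite pseudo-intersection $\{f_n\colon n\in\go\}$. Then
$(c_n)\mapsto\varphi(\sum c_nf_n)$ is a homomorphism on $\Z^\go$ which
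kills no unit vector, contrary to (F2).

So some $X_F$ is empty, and $\varphi\rest D$ is evaluation at an element
$a\in A\otimes\Q$. The coordinate maps determine $a$, so $a$ does not
depend on $D$. Thus $f(a)=\varphi(f)\in\Z$ for all $f\in A^*$. Since $A$
is separable, $a\in A$. \fin

\section{Questions}

We have not found a combinatorial equivalent of the statement that all
$\ha_1$-separable groups of cardinality $\ha_1$ are duals. Nor do we
know whether that statement implies that they are all reflexive.

In the model of Theorem~\ref{gch} many of these reflexive groups are not
Whitehead groups. Is the conclusion of that theorem consistent with the
statement that all Whitehead groups are free?

Finally, Proposition~\ref{pseudo} gives a lower bound for the least
cardinality of a non-reflexive separable subgroup of $\Z^\go$. Is this
cardinal equal to $\mathfrak p$?

\end{document}
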